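\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphaproposition}[alphatheorem]{Proposition}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\SGr}{SGr}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\title{Infinitesimal Torelli for complete intersections\\ in generalised Grassmannians}
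\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the infinitesimal Torelli problem for smooth complete intersections in generalised Grassmannians $G/P$, allowing linear equations and imposing no condition on the canonical bundle. If at least one equation is non-linear, we show that the period map is an immersion, apart from the classical exceptions in projective space and finitely many families of quadric sections. For most $G/P$, including every $\Gr(k,N)$ with $3\le k\le N-3$ and $N\ge10$, we show this for all smooth complete intersections of dimension at least two. The proofs rest on two vanishing results for negative twists of polyvector fields.
\end{abstract}

\section{Introduction}

A basic question of Hodge theory, going back to Griffiths \cite[Problem~7.1]{Gri}, is whether periods detect all first order deformations of a variety. A smooth complex projective variety $Y$ of dimension $m$ satisfies \emph{infinitesimal Torelli} if the differential of the period map
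\begin{equation}\label{eq:period}
\HH^1(Y,\T_Y)\to\bigoplus_q\Hom\bigl(\HH^q(Y,\Omega_Y^{m-q}),\HH^{q+1}(Y,\Omega_Y^{m-q-1})\bigr)
\end{equation}
is injective. For complete intersections in projective space Flenner \cite{Fle} showed that the only exceptions are cubic surfaces and even-dimensional intersections of two quadrics.

We consider complete intersections in a \emph{generalised Grassmannian} $X=G/P$, where $G$ is simple and $P$ is a maximal parabolic subgroup. Degrees refer to the ample generator $\cO_X(1)$ of the Picard group. Konno proved infinitesimal Torelli when the canonical bundle of $Y$ is ample \cite{Kon86,Kon90}. In \cite{Kon91} he treated Fano complete intersections without linear equations, leaving aside some intersections of one or two quadrics.

This leaves the Fano complete intersections with linear equations. Unlike in projective space, these equations cannot be absorbed into the ambient variety, and both answers occur. Infinitesimal Torelli holds for hyperplane sections of $\Gr(3,10)$ \cite{DV}, and it fails for threefolds of multidegree $(1,1,2)$ in $\Gr(2,5)$ \cite{DIM}.

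\paragraph{Non-linear complete intersections}
Our first result covers all generalised Grassmannians and any number of linear equations. We write $\mathbb{S}_\ell$ for the spinor variety of type $\mathrm{D}_\ell$. A linear section is allowed to have codimension~$0$.

\begin{alphatheorem}[One non-linear equation suffices]\label{thm:A}
Let $Y$ be a smooth complete intersection of dimension at least $2$ in a generalised Grassmannian, and assume that not all of its equations are linear. Then $Y$ satisfies infinitesimal Torelli, except possibly when it is
\begin{enumerate}
\item a cubic surface or an even-dimensional intersection of two quadrics in projective space;
\item a quadric section of a linear section of $\Gr(2,5)$ or $\mathbb{S}_5$;
\item a quadric section of a linear section $X'$ of $\Gr(2,6)$ or $\mathrm{E}_6/\mathrm{P}_1$, where $X'$ is singular or has codimension at least $2$.
\end{enumerate}
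\end{alphatheorem}

\paragraph{Arbitrary complete intersections}
Linear sections need a different argument, which gives the following complete answer for most ambient varieties. The notation $\OGr(k,N)$ is reserved for orthogonal Grassmannians with $N\ge2k+3$, and $\SGr(k,2\ell)$ denotes a symplectic Grassmannian.

\begin{alphatheorem}[All multidegrees]\label{thm:B}
Let $X$ be one of the following:
\begin{enumerate}
\item $\Gr(k,N)$ with $3\le k\le N-3$ and $N\ge10$, or $\Gr(4,9)$;
\item $\OGr(k,N)$ with $k\ge3$ and $N\ge12$, or $\mathbb{S}_\ell$ with $\ell\ge9$;
\item $\SGr(k,2\ell)$ with $4\le k\le\ell$ and $\ell\ge5$;
\item $\mathrm{F}_4/\mathrm{P}_2$, $\mathrm{E}_6/\mathrm{P}_4$, $\mathrm{E}_7/\mathrm{P}_i$ with $3\le i\le5$, or $\mathrm{E}_8/\mathrm{P}_i$ with $2\le i\le7$.
\end{enumerate}
Then every smooth complete intersection of dimension at least $2$ in $X$ satisfies infinitesimal Torelli.
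\end{alphatheorem}

Besides projective spaces and quadrics, this list omits only the ordinary and isotropic Grassmannians of lines, the series $\SGr(3,2\ell)$, and finitely many other varieties. We do not decide the problem for all of their linear sections. Some restriction is necessary, see Section~\ref{sec:remaining}.

\paragraph{Failure}
The second item of Theorem~\ref{thm:A} contains true exceptions.

\begin{alphaproposition}\label{prop:C}
For every smooth quadric section of $\Gr(2,5)$, resp.\ $\mathbb{S}_5$, the kernel of \eqref{eq:period} has dimension at least $5$, resp.\ $10$.
\end{alphaproposition}

This lets us finish the classification in the setting of \cite{Kon91}.

\begin{alphacorollary}\label{cor:D}
Let $Y$ be a smooth complete intersection of dimension at least $2$ in a generalised Grassmannian, with no linear equations. Infinitesimal Torelli fails if and only if $Y$ is a cubic surface, an even-dimensional intersection of two quadrics in projective space, or a quadric section of $\Gr(2,5)$ or $\mathbb{S}_5$.
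\end{alphacorollary}

\paragraph{Related works}
Most cases of Corollary~\ref{cor:D} are due to Flenner and Konno. What is new here is the treatment of linear equations and of the remaining intersections of quadrics. Hypersurfaces in $G/P$ are also studied in \cite{Kon89}, and by Rizzi \cite{Riz}, who treats degree at least $3$ and asks for the smallest degree in which infinitesimal Torelli holds. Jacobian rings for complete intersections in ordinary Grassmannians are developed in \cite{FM}. Twisted forms on cominuscule varieties were studied by Snow \cite{Sno}.

For $\Gr(2,5)$ the failure in Proposition~\ref{prop:C} is well known from the theory of Gushel--Mukai varieties \cite{DK}. For $\mathbb{S}_5$ it should be compared with the Hodge-theoretic computations in \cite{IM} and the duality in \cite{KP}.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and reduces vanishing questions to questions on roots. Section~\ref{sec:vanishing} contains the two vanishing results, and Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:torelli}. In Section~\ref{sec:failure} we prove Proposition~\ref{prop:C} and discuss the remaining cases.

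\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and notation}
We work over $\mathbb{C}$ and use the Bourbaki labelling. Let $X=G/P$ have dimension $n$ and index $r$, so that its canonical bundle is $\cO_X(-r)$. The group $P$ contains the Borel subgroup of the negative roots, and has Levi factor $L$. It corresponds to a simple root $\alpha$, with fundamental weight $\omega$.

Let $\theta$ be the highest root and $\rho$ the half-sum of the positive roots. Let $\Delta$ be the set of positive roots involving $\alpha$, i.e.,\ the set of weights of $\mathfrak{g}/\mathfrak{p}$. For a set $A$ of roots we put $\sigma_A=\sum_{\beta\in A}\beta$, so $\sigma_\Delta=r\omega$.

Outside Section~\ref{sec:isotropic}, long roots have squared length $2$. We put $\Cas(\nu)=(\nu,\nu+2\rho)$, which is superadditive on dominant weights. We often use that $\langle\beta,\gamma^\vee\rangle\le1$ if $\gamma$ is a long root and $\beta\ne\gamma$ is a root.

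The varieties attached to $(\mathrm{B}_\ell,\alpha_\ell)$, $(\mathrm{C}_\ell,\alpha_1)$ and $(\mathrm{G}_2,\alpha_1)$ are cominuscule for a larger group, and we regard them as such. The varieties $\SGr(2,2\ell)$ and $\mathrm{F}_4/\mathrm{P}_4$ are the smooth hyperplane sections of $\Gr(2,2\ell)$ and $\mathrm{E}_6/\mathrm{P}_1$. Leaving aside these hyperplane sections, projective spaces and quadrics, $X$ lies in one of three classes:
\begin{itemize}
\item[(I)] the cominuscule varieties in Table~\ref{tab:comin};
\item[(II)] the varieties with $\langle\omega,\theta^\vee\rangle\ge2$, which include the adjoint varieties, for which $\omega=\theta$;
\item[(III)] $\SGr(k,2\ell)$ with $3\le k<\ell$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
$X$ & $n$ & $r$ & $\min_{\nu\ne0}\Cas(\nu)$\\
\midrule
$\Gr(k,N)$, $2\le k\le N-2$, $N\ge5$ & $k(N-k)$ & $N$ & $N-1/N$\\
$\SGr(\ell,2\ell)$, $\ell\ge3$ & $\ell(\ell+1)/2$ & $\ell+1$ & $\ell+1/2$\\
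$\mathbb{S}_\ell$, $\ell\ge5$ & $\ell(\ell-1)/2$ & $2\ell-2$ & $2\ell-1$\\
$\mathrm{E}_6/\mathrm{P}_1$ & $16$ & $12$ & $52/3$\\
$\mathrm{E}_7/\mathrm{P}_7$ & $27$ & $18$ & $57/2$\\
\bottomrule
\end{tabular}
\caption{The varieties of class (I)}\label{tab:comin}
\end{table}

We use the following known facts. The variety $X$ is arithmetically Cohen--Macaulay, so its smooth complete intersections of positive dimension are projectively normal. We have $\HH^q(X,\Omega_X^p)=0$ for $p\ne q$, and $\HH^1(X,\T_X)=0$ \cite{Bot}. Unless $X$ is a projective space, $\HH^0(X,\T_X(-1))=0$ \cite{Wah}. Finally, $\HH^q(X,\Omega_X^p(t))=0$ for $q>p$ and $t\ge0$ by a theorem of Broer \cite{Bro}, see also \cite{Bri}. By Serre duality this says that
\begin{equation}\label{eq:broer}
\HH^q(X,\bw^a\T_X(-s))=0\qquad\text{if }s\ge r\text{ and }a+q<n.
\end{equation}

\subsection{Twisted polyvector fields}
The bundle $\bw^a\T_X$ need not be completely reducible. Filtering its weights by the coefficient of $\alpha$ gives a filtration with completely reducible quotients. This is due to Konno \cite[\S3]{Kon86}, and a proof is also given in \cite[\S3.1]{BS}. We apply the Borel--Weil--Bott theorem to these quotients in the following form.

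\begin{lemma}\label{lem:witness}
Consider an irreducible summand of the associated graded of $\bw^a\T_X(-s)$ whose $q$th cohomology is nonzero, with highest weight $\nu$. The summand has highest weight $\sigma_A-s\omega$ for some $A\subseteq\Delta$ with $\#A=a$. Put
\[
\xi=\rho+\sigma_A-s\omega,\qquad
\Phi=\{\gamma>0\mid(\xi,\gamma)<0\},\qquad
\eta=\sigma_A+\sigma_\Phi-s\omega .
\]
\begin{enumerate}
\item The weight $\xi$ is regular, $\Phi\subseteq\Delta$ and $\#\Phi=q$. If $q>0$ then $\alpha\in\Phi$.
\item If $\xi=w(\nu+\rho)$, then $\eta=w\nu$. Hence $(\eta,\gamma)\ge0$ for every root $\gamma$ with $(\xi,\gamma)>0$.
\item Let $\delta=w_L\alpha$, with $w_L$ the longest element of the Weyl group of $L$. Then $\langle\omega,\delta^\vee\rangle=1$ and $\langle\rho,\delta^\vee\rangle=r-1$. If $q<n$ then $\delta\notin\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the Borel--Weil--Bott theorem, together with the fact that $\xi$ is positive on the simple roots of $L$. The second follows from $w\rho=\rho-\sigma_\Phi$. The formulas in the third follow from $w_L\omega=\omega$ and $w_L\rho=r\omega-\rho$. The simple roots of $L$ together with $-\delta$ form a base, for which all roots in $\Delta$ are negative. So $\delta\in\Phi$ implies $\Phi=\Delta$.
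\end{proof}

We call $(A,\Phi)$ a \emph{witness} for $(a,q,s)$. If there is no witness, then $\HH^q(X,\bw^a\T_X(-s))=0$.

\subsection{The differential of the period map}
Let $Y\subset X$ be a smooth complete intersection of dimension $m$, with canonical bundle $\cO_Y(\kappa)$. Consider the commutative bigraded ring
\[
R=\bigoplus_{q,t}R^q_t,\qquad R^q_t=\HH^q(Y,\bw^q\T_Y(t)).
\]
Then $R^q_\kappa=\HH^q(Y,\Omega_Y^{m-q})$, and up to signs \eqref{eq:period} is the multiplication $R^1_0\times R^q_\kappa\to R^{q+1}_\kappa$. By Serre duality the product $R^q_t\times R^{m-q}_{2\kappa-t}\to R^m_{2\kappa}\cong\mathbb{C}$ is a perfect pairing.

A short exact sequence of vector bundles $0\to\mathcal{E}\to\mathcal{F}\to\cN\to0$ gives exact complexes
\begin{equation}\label{eq:complex}
0\to\bw^p\mathcal{E}\to\bw^p\mathcal{F}\to\bw^{p-1}\mathcal{F}\otimes\cN\to\dots\to\Sym^p\cN\to0,
\end{equation}
which together form a resolution of the algebra $\bw^\bullet\mathcal{E}$ by a dg algebra.

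Suppose that $\mathcal{E}=\T_Y$ and $\cN=\bigoplus_i\cO_Y(d_i)\,y_i$, and let $u_i\in R^1_{-d_i}$ be the components of the extension class. Then, up to a sign depending on $p$, the class of \eqref{eq:complex} has as its components the monomials $u^\lambda$ with $|\lambda|=p$. In particular, its iterated connecting map sends a section $g\,y^\lambda$ to $\pm g\,u^\lambda$. If $\cN=\cO_Y(d)$ has rank one, the connecting map of
\begin{equation}\label{eq:rankone}
0\to\bw^p\T_Y\to\bw^p\mathcal{F}\to\bw^{p-1}\T_Y(d)\to0
\end{equation}
is multiplication by $\pm u$.

\section{Vanishing for twisted polyvector fields}\label{sec:vanishing}

The first of the two results below is used for non-linear complete intersections, and the second for linear sections.

\begin{proposition}\label{prop:first}
Let $X$ be of class \textup{(I)}, \textup{(II)} or \textup{(III)}, and let $a\ge1$ and $0\le q<n$. Then $\HH^q(X,\bw^a\T_X(-s))=0$ in each of the following cases:
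\begin{itemize}
\item[\textup{(i)}] $s\ge a+q$;
\item[\textup{(ii)}] $s=a+q-1$ and $2\le a\le q+1$, unless $X$ is $\Gr(2,5)$ or $\mathbb{S}_5$, or $a=q=2$ and $X$ is $\Gr(2,6)$ or $\mathrm{E}_6/\mathrm{P}_1$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:second}
Let $X$ be as in Theorem~\ref{thm:B}. Then $\HH^q(X,\bw^a\T_X(-s))=0$ whenever $1\le s<r$, $q\le s$ and $a\le s+1$.
\end{proposition}

In all proofs in this section we assume that there is a witness, and we use the notation of Lemma~\ref{lem:witness}.

\subsection{Vanishing for cominuscule varieties}
Let $X$ be of class (I). Then $\delta=\theta$ and $(\omega,\beta)=1$ for all $\beta\in\Delta$. Hence $(\omega,\omega)=n/r$ and $2(\rho,\omega)=n$.

We have $\bw^a\T_X\cong\Omega_X^{n-a}(r)$. By Kostant's decomposition of this bundle \cite[Corollary~8.2]{Kos}, we can take $B=\Delta\setminus A$ to be the set of positive roots on which $v\rho=\rho-\sigma_B$ is negative, for some Weyl group element $v$. Thus $\xi=v\rho+(r-s)\omega$. It follows that $\Phi\subseteq B$ if $s\le r$, and $B\subseteq\Phi$ if $s\ge r$. Since $\Cas(\nu)=(\xi,\xi)-(\rho,\rho)$, we also get
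\begin{equation}\label{eq:cas}
\Cas(\nu)=(r-s)\Bigl(2a-\frac{sn}{r}\Bigr),\qquad(\eta,\omega)=a+q-\frac{sn}{r}.
\end{equation}
For $s\ne r$ these formulas show that
\begin{equation}\label{eq:trivial}
\nu=0\quad\Longrightarrow\quad a=q\ \text{ and }\ 2a=sn/r.
\end{equation}
Finally, $r(\eta,\omega)=(\eta,\sigma_\Delta)\le\sum_{\gamma>0}|(\eta,\gamma)|=2(\nu,\rho)$, so
\begin{equation}\label{eq:lower}
\nu\ne0\quad\Longrightarrow\quad\Cas(\nu)>r(\eta,\omega).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:first} for class \textup{(I)}]
Suppose that $s\ge r$. Then $\eta=\sigma_{\Phi\setminus B}-(s-r)\omega$, where $\Phi\setminus B$ has $a+q-n$ elements, and $\theta\notin\Phi$. So $\langle\eta,\theta^\vee\rangle\ge0$ gives $s\le a+q-(n-r)$. This settles both cases, since $n-r=1$ for $\Gr(2,5)$ and $n-r\ge2$ otherwise. From now on $s<r$, so $A$ and $\Phi$ are disjoint.

(i) Let $\gamma\in\Delta\setminus\Phi$ be long, and let $z(\gamma)$ be the number of roots in $A\cup\Phi$ orthogonal to $\gamma$. From $\langle\eta,\gamma^\vee\rangle\ge0$ and $s\ge a+q$ we get $z(\gamma)\le1$ if $\gamma\in A$, and $z(\gamma)=0$ if $\gamma\notin A$.

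We have $\theta\in A$, because $A$ is nonempty, $v\rho$ is $L$-dominant and $\theta$ is the highest weight of the irreducible module $\mathfrak{g}/\mathfrak{p}$. Hence every long root in $\Delta$ orthogonal to $\theta$ lies in $A\cup\Phi$. There are $n-r+1$ such roots in the simply-laced cases, and $\ell-1$ in type $\mathrm{C}_\ell$. So $z(\theta)\ge2$, a contradiction.

(ii) Here $s\ge2$ and $2a\le s+2$, so \eqref{eq:cas} gives
\[
\Cas(\nu)\le(r-2)(4-2n/r).
\]
If $n/r\ge3/2$, this is at most $r-2$. Apart from $\Gr(2,5)$ and $\mathbb{S}_5$, the varieties with $n/r<3/2$ are $\Gr(2,6)$, $\Gr(2,7)$ and $\mathrm{E}_6/\mathrm{P}_1$, where the bound is $16/3$, $40/7$ and $40/3$. In all these cases Table~\ref{tab:comin} forces $\nu=0$.

By \eqref{eq:trivial} we get $a=q$, $s=2a-1\ge3$ and $n/r=1+1/s\le4/3$. This leaves only $\Gr(2,6)$ and $\mathrm{E}_6/\mathrm{P}_1$ with $a=q=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second} for class \textup{(I)}]
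The varieties in question are those with $n>2r$. Put $\varepsilon=s(n/r-2)>0$. As $\Cas(\nu)\ge0$, formula \eqref{eq:cas} forces $a=s+1$. Then $a\ne q$, so $\nu\ne0$ by \eqref{eq:trivial}, and
\begin{equation}\label{eq:eps}
\Cas(\nu)=(r-s)(2-\varepsilon)<2r-2,\qquad(\eta,\omega)\equiv-\varepsilon\pmod{\mathbb{Z}}.
\end{equation}
Table~\ref{tab:comin} gives $\Cas(\nu)>r-1$, so $\varepsilon<1$. By superadditivity $\nu$ is a fundamental weight.

In type $\mathrm{C}_\ell$ we have $\Cas(\omega_j)=j(2\ell+2-j)/2$. In type $\mathrm{D}_\ell$ we have $\Cas(\omega_j)=j(2\ell-j)$ for $j\le\ell-2$, and the spin weights give $\ell(2\ell-1)/4$. In both types \eqref{eq:eps} forces $\nu=\omega_1$. So $(\eta,\omega)=\pm1/2$ and $\varepsilon=1/2$. This means $(\ell,s)=(5,1)$ in type C, and $(\ell,s)=(9,2)$ or $(10,1)$ in type D. The values of $(r-s)(2-\varepsilon)$ are then $15/2$, $21$ and $51/2$. Those of $\Cas(\omega_1)$ are $11/2$, $17$ and $19$, a contradiction.

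Now let $X=\Gr(k,N)$ and $l=N-k$. Then $k,l\ge3$ and $N\ge9$, and $N\varepsilon=s(kl-2N)$ is a positive integer. We have $\Cas(\omega_j)=j(N-j)(N+1)/N$, so up to duality $\nu$ is $\omega_1$ or $\omega_2$. For $\omega_2$, equation \eqref{eq:eps} gives $s=1$ and $N\varepsilon=4/(N-1)$, which is impossible.

For $\omega_1$ we have $(\eta,\omega)\equiv\pm k/N$, so $N\varepsilon\in\{k,l\}$. By symmetry we may assume $N\varepsilon=k$. Then
\[
s(kl-2N)=k,\qquad s=\frac{Nl+1}{N+l}=l-\frac{l^2-1}{k+2l}>\frac l2 .
\]
If $l=3$ then $k+6$ divides $8$, which is absurd. If $l=4$ then $k=7$ and $s=3$, but $s$ must divide $k$. So $l\ge5$, and we have $1\le kl-2N<2k/l$. For $k=3$ this reads $1\le l-6<6/l$, which is impossible. For $k\ge4$ it contradicts $kl-2N\ge3k-10>2k/5$.
\end{proof}

\subsection{Vanishing using the highest root}
Let $X$ be of class (II), and put $g=\langle\rho,\theta^\vee\rangle$. If $X$ is not adjoint, then $\alpha$ is orthogonal to $\theta$. We have
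\[
2r\le\langle\sigma_\Delta,\theta^\vee\rangle\le2g,
\]
and the second inequality is strict unless $X$ is adjoint.

There are $g-1$ unordered pairs of positive roots with sum $\theta$. If $\theta\in\Phi$, then $\Phi$ meets each of them, so $q\ge g\ge r$. If $\theta\notin\Phi$, then $\langle\eta,\theta^\vee\rangle\ge0$ gives
\begin{equation}\label{eq:theta}
s\langle\omega,\theta^\vee\rangle\le a+1+q-z,
\end{equation}
where $z$ is the number of roots in $\Phi$ orthogonal to $\theta$.

\begin{proof}[Proof of Proposition~\ref{prop:first} for class \textup{(II)}]
Suppose first that $\theta\notin\Phi$. In case (i), inequality \eqref{eq:theta} leaves only the group $\HH^0(X,\T_X(-1))$, which is zero. In case (ii) it leaves only $\HH^1(X,\bw^2\T_X(-2))$ for $X$ adjoint.

To treat this group, let $0\to\cO_X\to\Sigma\to\T_X\to0$ be the Atiyah extension of $\cO_X(1)$. The punctured cone over $X$ is the minimal nilpotent orbit, and its symplectic form gives $\Sigma\cong\Sigma^\vee(1)$. So we have exact sequences
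\[
0\to\T_X(-2)\to\bw^2\Sigma^\vee\to\bw^2\T_X(-2)\to0,\qquad
0\to\Omega_X^2\to\bw^2\Sigma^\vee\to\Omega_X^1\to0.
\]
The second gives $\HH^1(X,\bw^2\Sigma^\vee)=0$, since its connecting map is the cup product with the hyperplane class. As $r\ge3$, Akizuki--Nakano vanishing gives $\HH^2(X,\T_X(-2))=0$. The first sequence now gives the claim.

Suppose next that $\theta\in\Phi$ and that $\alpha$ is long. By Lemma~\ref{lem:witness}(3),
\[
1\le\langle\xi,\delta^\vee\rangle\le(r-1)+(a+1)-s .
\]
With $s\ge a+q-1$ this gives $q\le r$. Hence $q=g=r$, the variety $X$ is adjoint, and $s=a+r-1$.

Every $\gamma\in\Delta\setminus\{\theta,\delta\}$ then satisfies $(\omega,\gamma)=1$ and $(\rho,\gamma)<r-1$. If $\gamma$ is long, then $(\rho,\gamma)\le r-2$ and $(\sigma_A,\gamma)\le a+1$. If $\gamma$ is short, then $(\sigma_A,\gamma)\le a$. In both cases $(\xi,\gamma)\le0$, so $\gamma\in\Phi$. Thus $r=q=n-1=2r-2$, contradicting $r\ge3$.

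The only variety of class (II) with $\alpha$ short is $\mathrm{F}_4/\mathrm{P}_3$, where $n=20$, $r=7$ and $g=8$. If $\theta\in\Phi$ then $s\ge q\ge8$. By \eqref{eq:broer} we may assume $a+q\ge20$, so $s\ge19$. Now $\xi=(\rho-\sigma_{\Delta\setminus A})-(s-7)\omega$. The first term is a weight of the representation with highest weight $\rho$, so its pairing with any coroot is at most $11$. Hence $\langle\xi,\delta^\vee\rangle<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second} in the exceptional types]
The varieties in question are those with $\langle\omega,\theta^\vee\rangle\ge3$. As $q<r$ we have $\theta\notin\Phi$. Moreover $q-z\le s-1$, since $\alpha\in\Phi$ when $q>0$. So \eqref{eq:theta} forces $s=1$, $a=2$ and $\langle\omega,\theta^\vee\rangle=3$, and it is an equality.

It follows that $\theta\in A$ and $\langle\eta,\theta^\vee\rangle=0$. Since $w\in\{1,s_\alpha\}$ fixes $\theta$, we get $\nu=0$ and $A=\{\theta,\omega-\theta-q\alpha\}$. So the associated graded of $\bw^2\T_X(-1)$ has at most one-dimensional cohomology in each of the degrees $0$ and $1$.

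As $\sigma_A=w\omega$, we also have $(\omega,\omega)\le6$. This leaves $\mathrm{F}_4/\mathrm{P}_2$, $\mathrm{E}_6/\mathrm{P}_4$, $\mathrm{E}_7/\mathrm{P}_3$ and $\mathrm{E}_8/\mathrm{P}_7$. For these, $\omega=\theta+\theta'$ with $\theta'$ the second highest root. The highest weight vector $e_\theta\wedge e_{\theta'}$ gives a summand $\cO_X$ of the associated graded, so the class in degree $0$ is present.

It does not survive in the spectral sequence. Indeed, an invariant section of $\bw^2\T_X(-1)$ is a $P$-eigenvector of weight $\omega$ in $\bw^2(\mathfrak{g}/\mathfrak{p})$. This weight space is spanned by $e_\theta\wedge e_{\theta'}$, which $e_{-\alpha}$ sends to a nonzero multiple of $e_\theta\wedge e_{\theta'-\alpha}$. So the class in degree $0$ cancels the only possible class in degree $1$, and both $\HH^0$ and $\HH^1$ vanish.
\end{proof}

\subsection{Vanishing for isotropic Grassmannians}\label{sec:isotropic}
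Let $X$ be $\OGr(k,N)$, or $\SGr(k,N)$ with $N>2k$. Assume $k\ge3$, and let $\ell$ be the rank of $G$. Here we use the scalar product for which the standard basis $e_1,\dots,e_\ell$ is orthonormal, so that $\omega=e_1+\dots+e_k$. The set $\Delta$ consists of the $e_i\pm e_j$ with $i\le k<j$, the $e_i+e_{i'}$ with $i<i'\le k$, and the $e_i$ (type B) or $2e_i$ (type C) with $i\le k$.

Write $\xi=\sum x_ie_i$, so $x_1>\dots>x_k$. Let $b$ be the number of negative entries among $x_1,\dots,x_k$.

\begin{lemma}\label{lem:iso}
If $b=0$ then $ks\le2a$. If $0<b<k$ then $(k-b)s\le2a+q-3$.
\end{lemma}

\begin{proof}
Let $I=\{k-b+1,\dots,k\}$. Put $\epsilon_j=1$ if $x_j\ge0$ and $\epsilon_j=-1$ otherwise, and let $h=\sum_{j\notin I}\epsilon_je_j$. This is a positive combination of roots $\epsilon_je_j+\epsilon_{j'}e_{j'}$, on which $\xi$ is positive. So $(\eta,h)\ge0$, which gives
\[
(k-b)s\le2a+(\sigma_\Phi,h).
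\]
A root $\gamma\in\Phi$ has $(\gamma,h)\le1$, and $(\gamma,h)\le0$ if it involves no index in $I$. This proves the first claim. If $b>0$, then $\Phi$ contains the $\ell-k$ roots $e_k-\epsilon_je_j$ with $j>k$, which pair to $-1$ with $h$. In type D there are at least two of them. In types B and C there is at least one, and $\Phi$ also contains $e_k$ or $2e_k$, which pairs to $0$. Hence $(\sigma_\Phi,h)\le q-3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first} for class \textup{(III)}]
We have $s\ge a\ge1$ and $s\ge a+q-1$, so Lemma~\ref{lem:iso} excludes $b\le1$. Let $b\ge2$, and pair $\eta$ with $\delta=e_1+e_{k+1}$. The only roots in $\Delta$ which pair to $2$ with $\delta$ are $2e_1$ and $\delta$, and $\delta\notin\Phi$. The set $\Phi$ contains $e_{k-1}-e_{k+1}$ and $e_k-e_{k+1}$, which pair to $-1$. It also contains $2e_{k-1}$, $2e_k$ and $e_{k-1}+e_k$, which pair to $0$. Thus $s\le(a+2)+(q-6)$, a contradiction.
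\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second} in the remaining cases]
We first show that $b=0$. Otherwise Lemma~\ref{lem:iso} gives $b\ge k-2$, so $x_3,\dots,x_k<0$.

In the orthogonal case $X$ is of class (II), and $\theta=e_1+e_2\notin\Phi$ because $q<r$. So \eqref{eq:theta} gives $z\le2$. But $\Phi$ contains the roots $e_i-\epsilon_je_j$ with $3\le i\le k<j$, and the roots $e_i+e_{i'}$ with $3\le i<i'\le k$. As $N\ge12$ there are at least three of these, a contradiction.

In the symplectic case $k\ge4$. If $b\ge k-1$, then
\[
q\ge3(\ell-k)+\tbinom k2>2(\ell-k)+k+1=r,
\]
which is excluded. If $b=k-2$, we pair $\eta$ with $e_1+e_2$. Three roots pair to $2$ with it, and none of them lies in $\Phi$. At least five roots in $\Phi$ pair to $0$. Hence $2s\le(a+3)+(q-5)$, again a contradiction.

So $b=0$ and $ks\le2s+2$. This leaves $k=4$, $s=1$, and in the orthogonal case also $k=3$, $s\le2$. For these we use a resolution instead of the filtration. Let $\cU\subset V\otimes\cO_X$ be the tautological bundle. Then $\T_X$ is quasi-isomorphic to the complex
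\[
\cU^\vee\otimes\cU\to\cU^\vee\otimes V\to\mathcal{F}
\]
in degrees $-1,0,1$, with $\mathcal{F}=\Sym^2\cU^\vee$ in the orthogonal case and $\mathcal{F}=\bw^2\cU^\vee$ in the symplectic case. So $\bw^a\T_X(-s)$ is quasi-isomorphic to a complex with terms
\begin{equation}\label{eq:monad}
\Sym^i(\cU^\vee\otimes\cU)\otimes\bw^j(\cU^\vee\otimes V)\otimes\Sym^p\mathcal{F}\otimes\cO_X(-s),\qquad i+j+p=a,
\end{equation}
placed in degree $p-i$. These are sums of Schur functors $\mathrm{S}_\lambda\cU^\vee$ with $\lambda_k\ge-s-a\ge-2s-1$.

By Borel--Weil--Bott, $\mathrm{S}_\lambda\cU^\vee$ has no cohomology if $2k-N<\lambda_k<0$ in the orthogonal case, or if $2k-N-2<\lambda_k<0$ in the symplectic case. Our bounds on $N$ ensure that this covers all summands with $\lambda_k<0$. The other summands have no higher cohomology.

In degree $q$ we have $|\lambda|=a+q-ks$, so sections can occur only if $ks\le a+q\le2s+1$. Then $k=3$, $s=q=1$, $a=2$ and $\lambda=0$. This would require $\det\cU^\vee$ to be a summand of $\cU^\vee\otimes\Sym^2\cU^\vee$, which it is not.
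\end{proof}

\section{Infinitesimal Torelli for complete intersections}\label{sec:torelli}

\subsection{Non-linear complete intersections}
Let $Y\subset X$ be cut out by $e\ge0$ linear equations and $c\ge1$ equations of degrees $d_1,\dots,d_c\ge2$. Put $D=\sum d_i$, so $m=n-e-c$ and $\kappa=e+D-r$. Let $\cT$ be the kernel of the surjection $\T_X|_Y\to\cO_Y(1)^{\oplus e}$ defined by the linear equations. We obtain an exact sequence
\[
0\to\T_Y\to\cT\to\cN\to0,\qquad\cN=\bigoplus_{i=1}^c\cO_Y(d_i).
\]
The linear section containing $Y$ may be singular, but $\cT$ is always a vector bundle. The following lemma is Flenner's criterion \cite{Fle} for this sequence. We include the proof.

\begin{lemma}\label{lem:criterion}
Assume that $r<n$ and that
\begin{equation}\label{eq:criterion}
\HH^{j+1}\bigl(Y,\bw^{c+j+1}\cT\otimes\Sym^j\cN^\vee\otimes\cO_Y(-D)\bigr)=0\qquad\text{for }0\le j\le m-2.
\end{equation}
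Then $Y$ satisfies infinitesimal Torelli.
\end{lemma}

\begin{proof}
Dualise \eqref{eq:complex} for $p=m-1$ and tensor with $\det\T_Y$. This gives a left resolution of $\T_Y$ of length $m-1$, whose $j$th term is the bundle in \eqref{eq:criterion}. So its iterated connecting map $v\mapsto(\pm vu^\lambda)_{|\lambda|=m-1}$ is injective on $R^1_0$.

Let $v\in R^1_0$ be nonzero, and choose $\lambda$ with $vu^\lambda\ne0$. By Serre duality there is a form $g\in R^0_{2\kappa+\lambda\cdot d}$ with $vu^\lambda g\ne0$. Write $\lambda=\lambda'+\lambda''$ with $|\lambda'|,|\lambda''|\ge(m-2)/2$. Then
\[
\kappa+\lambda'\cdot d\ge\kappa+m-2=(n-r-1)+(D-c-1)\ge0,
\]
and likewise for $\lambda''$. By projective normality $g$ is a sum of products $g'g''$ of forms of degrees $\kappa+\lambda'\cdot d$ and $\kappa+\lambda''\cdot d$. Hence $v$ acts nontrivially on some $g'u^{\lambda'}\in R^{|\lambda'|}_\kappa$.
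\end{proof}

In one situation a nonzero group on $X$ cancels, as follows.

\begin{lemma}\label{lem:severi}
Let $X'$ be a smooth hyperplane section of $X=\Gr(2,6)$ or $X=\mathrm{E}_6/\mathrm{P}_1$, and let $Y\subset X'$ be a smooth quadric section. Then $\HH^1(Y,\bw^2\T_{X'}(-2)|_Y)=0$.
\end{lemma}

\begin{proof}
We have $n/r=4/3$, with $r=6$ or $12$. Let $u\in\HH^1(X',\T_{X'}(-1))$ be the class of the normal sequence of $X'$. Then $u^{r-1}\in\HH^{r-1}(X',\Omega_{X'}^{n-r})=0$, since $X'$ is homogeneous and $n-1$ is odd. Let $b\le r-1$ be minimal with $u^b=0$. By \eqref{eq:rankone} we have $\HH^{b-1}(X',\bw^b\T_X(-b)|_{X'})\ne0$. So there is a witness on $X$ for $(b,b-1,b)$ or for $(b,b,b+1)$.

In the first case \eqref{eq:cas} gives $\Cas(\nu)=\frac23b(r-b)>0$ and $(\eta,\omega)=\frac23b-1$. Then \eqref{eq:lower} gives $2b^2<3r$. For $r=6$ we get $\Cas(\nu)\le16/3$, contradicting Table~\ref{tab:comin}. For $r=12$ we get $\Cas(\nu)\in\{22/3,40/3,18,64/3\}$. But in type $\mathrm{E}_6$ the only nonzero value below $24$ is $52/3$.

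In the second case $b+1\ne r$, because $n\ne2r-2$. By \eqref{eq:cas} we have $\Cas(\nu)=(r-b-1)(\eta,\omega)$, so $\nu=0$ by \eqref{eq:lower}. Now \eqref{eq:trivial} gives $b=2$. Thus $u\ne0$ and $u^2=0$.

The group $\HH^2(X,\bw^2\T_X(-3))$ is at most one-dimensional. Indeed, each summand can only contribute $\nu=0$. For $\mathrm{E}_6/\mathrm{P}_1$ there is one summand. For $\Gr(2,6)$ there are two, and one of them has the singular weight $\xi=(3,2,3,2,1,-2)$.

As $\HH^1(X,\bw^2\T_X(-2))=0$, the middle term of the exact sequence
\[
0\to\HH^1(X',\bw^2\T_{X'}(-2))\to\HH^1(X',\bw^2\T_X(-2)|_{X'})\to\HH^1(X',\T_{X'}(-1))
\]
has dimension at most one. Its image contains $u$, so the first term vanishes.

It remains to see that $\HH^2(X',\bw^2\T_{X'}(-4))=0$. By \eqref{eq:complex} this follows from the vanishing of $\HH^{2-i+l}(X,\bw^{2-i}\T_X(i-4-l))$ for $0\le i\le2$ and $l=0,1$. This is Proposition~\ref{prop:first}(i) for $i<2$, and it is clear for $i=2$.
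\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $X$ is a projective space or a quadric, this is Flenner's theorem \cite{Fle}. A complete intersection in $\SGr(2,2\ell)$ or $\mathrm{F}_4/\mathrm{P}_4$ is a complete intersection in $\Gr(2,2\ell)$ or $\mathrm{E}_6/\mathrm{P}_1$ with one more linear equation. So we may assume that $X$ is of class (I), (II) or (III). Then $r<n$, and we check \eqref{eq:criterion}.

Resolve $\bw^{c+j+1}\cT$ on the right by \eqref{eq:complex}. Its $i$th term is a sum of copies of $\bw^{c+j+1-i}\T_X(i)|_Y$. Then use the Koszul resolution of $\cO_Y$, whose $l$th term is a sum of line bundles of degree at most $-l$. We find that it suffices to have $\HH^q(X,\bw^a\T_X(-s))=0$ for certain triples with
\[
a=c+j+1-i,\qquad q=j+1-i+l,\qquad s\ge D+2j+l-i,
\]
where $0\le i\le j+1$ and $0\le l\le e+c$. Equality in the bound for $s$ requires the $l$ equations involved to be linear. We have $a\ge1$, $0\le q\le n-1$, and
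\[
s-a-q\ge D-c-2+i .
\]
So Proposition~\ref{prop:first}(i) applies, unless $c=1$, $D=2$, $i=0$, $l\le e$ and $s=a+q-1$. In that case $a=j+2$ and $q=j+1+l$, so we can use Proposition~\ref{prop:first}(ii).

Its exceptions are $\Gr(2,5)$ and $\mathbb{S}_5$, and the case $j=0$, $l=1$ for $\Gr(2,6)$ and $\mathrm{E}_6/\mathrm{P}_1$. The latter does not occur if $e=0$. If $e=1$ and the hyperplane section is smooth, then \eqref{eq:criterion} for $j=0$ is Lemma~\ref{lem:severi}.
\end{proof}

\subsection{Linear sections}
For linear sections Lemma~\ref{lem:criterion} is not available. We show instead that every nonzero deformation acts nontrivially on a single piece of the Hodge decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:first} has no exceptions for these varieties, so the proof of Theorem~\ref{thm:A} covers the non-linear case. Let $Y$ be a linear section of codimension $e\ge1$. If $e=r$, the canonical bundle is trivial and the statement is immediate. If $e>r$ it is ample, and smooth complete intersections with ample canonical bundle in a generalised Grassmannian satisfy infinitesimal Torelli by \cite[Theorem~2.6]{Kon90}.

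So assume that $p=r-e\ge1$, and note that $\kappa=-p$. All varieties in the statement have $n>2r$. Together, Proposition~\ref{prop:second} and \eqref{eq:broer} show that $\HH^q(X,\bw^a\T_X(-s))=0$ whenever $s\ge1$, $q\le\min(s,r)$ and $a\le\min(s+1,r)$. Put $\mathcal{E}_a=\bw^a\T_X(1-a)|_Y$. The Koszul resolution of $\cO_Y$ then gives
\begin{align}
\HH^{a-1}(Y,\mathcal{E}_a)&=0\qquad\text{for }2\le a\le p+1,\label{eq:lin1}\\
\HH^{a-2}(Y,\mathcal{E}_a)&=0\qquad\text{for }2\le a\le p+2,\text{ provided that }e\ge2.\label{eq:lin2}
\end{align}
We also have $\HH^1(Y,\T_X|_Y)=0$. Indeed, $\HH^1(X,\T_X)=0$, and $\HH^{1+l}(X,\T_X(-l))=0$ for $1\le l<r$ by Akizuki--Nakano vanishing.

Let $S=\mathbb{C}[y_1,\dots,y_e]$, and write the normal bundle as $\cO_Y(1)\otimes S_1$. For the normal sequence, the complex \eqref{eq:complex} becomes
\begin{equation}\label{eq:linear}
0\to\bw^{j+1}\T_Y(-j)\to\mathcal{E}_{j+1}\to\mathcal{E}_j\otimes S_1\to\dots\to\mathcal{E}_1\otimes S_j\to\cO_Y(1)\otimes S_{j+1}\to0.
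\end{equation}
On global sections the last arrow gives maps
\[
\varphi_j\colon\HH^0(Y,\T_X|_Y)\otimes S_j\to\HH^0(Y,\cO_Y(1))\otimes S_{j+1}.
\]
They form a homomorphism $\varphi$ of free $S$-modules, and $\coker\varphi_0=\HH^1(Y,\T_Y)$.

Let $v$ be in the kernel of \eqref{eq:period}, represented by $g\in\HH^0(Y,\cO_Y(1))\otimes S_1$. For $|\lambda|=p$ we have $u^\lambda\in R^p_\kappa$, so $vu^\lambda=0$. By \eqref{eq:lin1} the connecting map $\coker\varphi_p\to R^{p+1}_\kappa$ of \eqref{eq:linear} is injective. It sends $y^\lambda g$ to $\pm vu^\lambda$, and therefore
\[
S_p\cdot g\subseteq\im\varphi .
\]
If $e=1$, this gives $g\in\im\varphi$ and $v=0$.

Let $e\ge2$. By \eqref{eq:lin2}, and \eqref{eq:linear} for $j=p+1$, the kernel of $\varphi_{p+1}$ embeds in
\[
\HH^{p+1}(Y,\bw^{p+2}\T_Y(-p-1))=\HH^{p+1}(Y,\Omega_Y^{m-p-2}(-1)).
\]
This group is zero by Akizuki--Nakano vanishing. Hence $\varphi_j$ is injective for all $j\le p+1$.

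Now let $f\in\HH^0(Y,\cO_Y(1))\otimes S_j$ with $1\le j\le p$, and suppose that $y_1f=\varphi(z_1)$ and $y_2f=\varphi(z_2)$. Injectivity of $\varphi_{j+1}$ gives $y_2z_1=y_1z_2$. So $z_1=y_1z$ for some $z$, and $f=\varphi(z)$. Thus $S_jg\subseteq\im\varphi$ implies $S_{j-1}g\subseteq\im\varphi$ for $1\le j\le p$. By descending induction $g\in\im\varphi$, so $v=0$.
\end{proof}

\section{On the failure of infinitesimal Torelli}\label{sec:failure}

\subsection{Quadric sections of $\Gr(2,5)$ and $\mathbb{S}_5$}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
The bundle $\bw^2\T_X(-2)$ has a direct summand with $\xi=(4,1,2,0,-1)$ for $\Gr(2,5)$, and with $\xi=(5,3,2,0,-1)$ for $\mathbb{S}_5$. So $\HH^1(X,\bw^2\T_X(-2))$ has dimension at least $5$, resp.\ $10$. It embeds in $\HH^1(Y,\bw^2\T_X(-2)|_Y)$ by Proposition~\ref{prop:first}(i).

Let $u\in R^1_{-2}$ be the class of the normal sequence, and consider the following twists of \eqref{eq:rankone}:
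\[
0\to\bw^{b+1}\T_Y(-2b)\to\bw^{b+1}\T_X(-2b)|_Y\to\bw^b\T_Y(2-2b)\to0 .
\]
For $2\le b\le m$ the middle term has no $\HH^{b-1}$, again by Proposition~\ref{prop:first}(i). So $\HH^1(Y,\bw^2\T_Y(-2))$ embeds in $\HH^m(Y,\bw^{m+1}\T_Y(-2m))=0$. The sequence for $b=1$ now shows that the space of $v\in R^1_0$ with $uv=0$ has dimension at least $5$, resp.\ $10$.

We claim that such a $v$ lies in the kernel of \eqref{eq:period}. Here $m=n-1$ is odd. By Serre duality it suffices to show that $v$ kills $R^q_\kappa$ for $2q\le n-2$, and for this it suffices that $R^q_\kappa\subseteq uR$. By \eqref{eq:rankone} this holds if $\HH^q(Y,\bw^q\T_X(2-r)|_Y)=0$.

Now $\HH^{q+1}(X,\Omega_X^{n-q})=0$, because $n+1$ is odd. A witness for $(q,q,r-2)$ would have $\Cas(\nu)=2(2q-n+2n/r)$ by \eqref{eq:cas}. This number is nonzero and at most $1$, which Table~\ref{tab:comin} excludes. So $\HH^q(X,\bw^q\T_X(2-r))=0$ as well, and the claim follows.
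\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Cubic surfaces and even-dimensional intersections of two quadrics have moduli, but their Hodge classes span their cohomology. The rest follows from Proposition~\ref{prop:C} and the proof of Theorem~\ref{thm:A}.
\end{proof}

\subsection{Remarks on the remaining cases}\label{sec:remaining}
Theorem~\ref{thm:B} does not extend to all generalised Grassmannians. A general hyperplane section of $\OGr(2,N)$, or of $\SGr(2,2\ell)$ with $\ell\ge4$, is stable under a maximal torus with finitely many fixed points. So its Hodge numbers lie on the diagonal, and \eqref{eq:period} is zero. On the other hand it is not rigid, by \cite[Theorem~1.1]{BFM}.

For $\SGr(3,2\ell)$ with $\ell\ge4$, the complex \eqref{eq:monad} gives $\HH^1(X,\bw^2\T_X(-1))\cong V$. So Proposition~\ref{prop:second} is false for these varieties, and our method does not decide their linear sections. Nor does it decide all of the finitely many Fano families in items 2 and~3 of Theorem~\ref{thm:A}.

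\end{document}
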